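\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Radial similarity solutions]{A classification of radial similarity
solutions to the aggregation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
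We classify the radially symmetric first-kind similarity solutions of the
aggregation equation $u_t+\Div(uv)=0$, $v=-\nabla K*u$, in $\bR^d$, where
$\nabla K(x)=x|x|^{\alpha-2}$, for every $\alpha\in(2-d,2)$. This extends
a theorem of Dong, who treated $\alpha\ge 4-d$. We prove that such a
solution is determined, up to a dilation, by its mass at the origin, the
mass of each of its delta rings, and the mass that each ring encloses.
All such data occur if and only if $\alpha\le 3-d$. In particular, an
ordered list of masses is carried by at most one multi delta-ring
solution, and by exactly one when $\alpha\le 3-d$. When
$\alpha\in(3-d,4-d)$, we find the exact size of the mass at the origin
that forces the remaining mass onto a single ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the aggregation equation
\begin{equation}\label{Agg}
u_t+\Div(uv)=0,\quad v=-\nabla K*u,\qquad x\in\bR^d,\ t>0,
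\end{equation}
with the attractive kernel $K(x)=|x|^\alpha/\alpha$, $\alpha\in(2-d,2)$,
which is read as $\log|x|$ if $\alpha=0$. The equation transports a mass
distribution $u\ge0$ by the mutual attraction of its particles, and it is
used to model swarms and granular flows. For these kernels, solutions
become singular in finite time; see Bertozzi, Carrillo, and Laurent
\cite{BCL} and Bertozzi, Garnett, and Laurent \cite{BGL}.

The simplest collapsing solutions keep their mass and their shape:
\begin{equation}\label{sim}
u(t,x)=R(t)^{-d}u_0\big(x/R(t)\big).
\end{equation}
They are called similarity solutions of the first kind, and $u_0$ is
allowed to be a measure. The basic example is a delta ring, that is, a
uniform measure on a sphere. For $\alpha=1$, a radial solution with two
rings was found in the plane in \cite{BCL}, while Dong \cite{D1} showed
that for $d\ge3$ every radial solution consists of at most one ring and a
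point mass at the origin. In \cite{D2} he extended this characterization
to all $\alpha\in[4-d,2)$. He also showed that it fails for
$\alpha\in(2-d,4-d)$, by constructing solutions with any finite number of
rings. In that construction the radii are widely separated, and the
masses are then dictated by the radii.

After a rescaling and a reversal of time, the solutions \eqref{sim} become
steady states for the repulsive-attractive kernel
$|x|^2/2-|x|^\alpha/\alpha$, and most of the later work is phrased in
this language. The stability of a single ring was analyzed by Sun,
Uminsky, and Bertozzi \cite{SUB} and by Balagu\'e, Carrillo, Laurent, and
Raoul \cite{BCLR}. Balagu\'e, Barbaro, Carrillo, and Volkin \cite{BBCV}
studied the evolution and the equilibria of combinations of rings. For
$\alpha<4-d$, Carrillo and Huang \cite{CH} found an explicit steady state
supported on a ball. Carrillo and Shu \cite{CS} proved that it minimizes
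the interaction energy, and that it is the only local minimizer for the
$\infty$-Wasserstein distance. Frank and Matzke \cite{FM} proved that for
$\alpha\ge4-d$ the minimizer is a ring; see also Davies, Lim, and McCann
\cite{DLM}. These variational results single out one steady state among
infinitely many. We know of no description of all the radial steady
states for any $\alpha\in(2-d,4-d)$, and of no general existence or
uniqueness theorem for rings of prescribed masses in this range.

Our purpose is to give such a description. Order the mass of a radial
probability measure by distance from the origin, so that it fills the
interval $[0,1]$. The point mass at the origin and each delta ring then
occupy subintervals, and removing these leaves a closed set. We prove that
a similarity solution is determined by this set up to a dilation, and we
attach to every closed set $Z\subset[0,1]$ containing $1$ a unique
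solution, in such a way that all radial solutions are obtained; see
Theorem \ref{thm1}. No regularity is assumed, and there may be infinitely
many rings. For $\alpha\ge4-d$ the statement reduces to the theorem of
\cite{D2}. For $\alpha\le3-d$, and only then, the correspondence is a
bijection. This range includes the planar kernel $K(x)=|x|$ of \cite{BCL}.

Finite sets $Z$ give an analogue for delta rings of Moulton's theorem
\cite{Mo}, which states that ordered masses on a line have exactly one
central configuration (see \cite{Li} for a continuous version). For rings,
uniqueness always holds, but existence for all masses holds only when
$\alpha\le3-d$. For $\alpha\in(3-d,4-d)$ we compute the critical mass at
the origin from which on the conclusion of \cite{D2} remains true; see
Theorem \ref{thm2}. Some further consequences are given in Section
\ref{sec6}.

The main difficulty is uniqueness. The energy is a convex function of the
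measure, but prescribing the masses of the rings is not a convex
constraint. We show that every solution is nevertheless the strict global
minimizer under its own constraint. To this end we write the radial kernel
as a positive sum of integrated Green's functions of ordinary differential
operators, which lets us treat each ring on an interval of its own. On
that interval we compare the velocity with an explicit model, and for the
model the required inequality follows from scaling. Several ingredients
come from earlier work. The hypergeometric form of the kernel, and
convexity in the variable $|x|^2$, were used in \cite{FM}. The sign of a
higher derivative of the potential was used to locate the support of
minimizers in \cite{CS,DLM}. The splitting of a ring in Section \ref{sec4}
is a form of the fattening instability of \cite{BCLR}, and the exponent
$3-d$ appears in \cite{BGL,BCLR} as the threshold for the radial kernel to
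be $C^1$.

Two questions are left open. For $\alpha\in(3-d,4-d)$ we have no closed
formula that decides which lists of three or more masses occur. We also
do not treat solutions without radial symmetry.

\section{Characterization of similarity solutions}\label{sec2}

Let $\mu$ be a radially symmetric probability measure on $\bR^d$ (an even
measure if $d=1$). We work in the variable $s=|x|^2$ and put
$$
M(s)=\mu(\{|x|^2\le s\}),\quad \nu=\md M,\quad
\beta=1-\frac\alpha2,\quad \sigma=\frac{d+\alpha-2}2 .
$$
Thus $\nu$ is a probability measure on $[0,\infty)$, and
$\beta+\sigma=d/2$. Let $\phi(r)$ be the mean of
$(r-\omega_1)|re_1-\omega|^{\alpha-2}$ over $|\omega|=1$. This function is
continuous on $[0,\infty)$, and the velocity generated by $\mu$ is given
by $v(0)=0$ and
\begin{equation}\label{W}
v(x)=-W(|x|^2)\,x,\qquad W(s)=\int_{[0,\infty)}g(s,y)\,\md\nu(y),
\end{equation}
where $g(s,0)=s^{-\beta}$ and $g(s,y)=y^{-\beta}\phi(r)/r$ with
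$r=\sqrt{s/y}$. The measure $\mu$ generates a first-kind similarity
solution if and only if $v=-\lambda x$ on $\supp\mu$ for some $\lambda>0$.
For these facts see \cite[Section 2]{D2}. A dilation makes $\lambda=1$,
and then $R(t)=(1-(2-\alpha)t)^{1/(2-\alpha)}$.

\begin{definition}
We call $\mu$ a \emph{profile} if $V:=W-1$ vanishes on
$\supp\nu\setminus\{0\}$. Its \emph{central mass} is $M(0)$. A \emph{ring}
is an atom $p>0$ of $\nu$, and $J_p=(M(p-),M(p))$ is its \emph{mass
interval}. The ring is \emph{attracting} if $W'(p)$ exists and belongs to
$(0,+\infty]$. We set
\begin{align*}
Z^-(\mu)&=[M(0),1]\setminus\bigcup\{J_p:\ p\text{ is a ring}\},\\
Z^+(\mu)&=[M(0),1]\setminus\bigcup\{J_p:\ p\text{ is an attracting ring}\}.
\end{align*}
\end{definition}

In similarity variables, an attracting ring draws nearby particles toward
itself. The set $Z^-(\mu)$ is the closure of the range of $M$. Both
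$Z^-(\mu)$ and $Z^+(\mu)$ belong to the family $\cZ$ of closed subsets of
$[0,1]$ that contain $1$. We equip $\cZ$ with the Hausdorff distance.

\begin{theorem}[Characterization of similarity solutions]\label{thm1}
Let $d\ge1$ and $\alpha\in(2-d,2)$.

i) For every $Z\in\cZ$ there is exactly one profile $\mu_Z$ such that
\begin{equation}\label{sandwich}
Z^-(\mu_Z)\subset Z\subset Z^+(\mu_Z).
\end{equation}
Consequently every profile $\mu$ equals $\mu_{Z^-(\mu)}$, and so is
determined by $Z^-(\mu)$.

ii) The map $\mu\mapsto Z^-(\mu)$ is a bijection from the set of profiles
onto $\cZ$ if and only if $\alpha\le3-d$.

iii) The map $Z\mapsto\mu_Z$ is continuous for the weak convergence of
measures. In particular, every profile is a weak limit of profiles made of
finitely many rings and a central mass.
\end{theorem}

\begin{remark}\label{rem1}
For $\alpha\in[4-d,2)$, it is proved in \cite[Sections 2 and 3]{D2} that
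$\phi(r)/r$ is nonincreasing and that every profile has the form
$\nu=m_0\delta_0+(1-m_0)\delta_p$. If $m_0<1$, such a measure is a profile
exactly when
\begin{equation}\label{onering}
p^\beta=m_0+(1-m_0)\phi(1).
\end{equation}
As $W$ is nonincreasing, no ring is attracting. Hence $Z^-=\{m_0,1\}$ and
$Z^+=[m_0,1]$, and Theorem \ref{thm1} follows in this range.
\end{remark}

From now on we assume that $2-d<\alpha<\min\{2,4-d\}$, that is,
$\beta>0$ and $0<\sigma<1$. We begin by decomposing the kernel. For
$n\ge1$, let
$$
g_n(s,y)=\begin{cases}
\dfrac{n}{2n-1+\beta}\,s^{n-1}y^{1-n-\beta},& s\le y,\\[3mm]
s^{-\beta}-\dfrac{n-1+\beta}{2n-1+\beta}\,y^ns^{-n-\beta},& s\ge y.
\end{cases}
$$
The two expressions and their first derivatives agree at $s=y$. We write
$(z)_n=z(z+1)\cdots(z+n-1)$, and $F$ for the hypergeometric function.

\begin{lemma}\label{lem1}
We have $g=\sum_{n\ge1}c_ng_n$, where
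$$
c_n=(2n-1+\beta)\frac{\sigma(\beta)_{n-1}(1-\sigma)_{n-1}}{(d/2)_n\,n!}>0,
\qquad \sum_{n\ge1}c_n=1 .
$$
Moreover, $\sum nc_n<\infty$ if and only if $\alpha>3-d$.
\end{lemma}

\begin{proof}
The mean of $|re_1-\omega|^\alpha$ over $|\omega|=1$ equals
$F(-\frac\alpha2,-\sigma;\frac d2;r^2)$ for $r<1$ and
$r^\alpha F(-\frac\alpha2,-\sigma;\frac d2;r^{-2})$ for $r>1$. This
classical formula is proved in \cite[Section 3]{FM} for $d\ge2$, and it is
the binomial theorem for $d=1$. Differentiating and dividing by
$\alpha r$, we get
\begin{align*}
\phi(r)/r&=\sum_{n\ge1}c_n\frac{n}{2n-1+\beta}\,r^{2n-2},&& r<1,\\
\phi(r)/r&=r^{-2\beta}\Big(1-\sum_{n\ge1}c_n
\frac{n-1+\beta}{2n-1+\beta}\,r^{-2n}\Big),&& r>1.
\end{align*}
The case $\alpha=0$ follows by continuity in $\alpha$. Since $\phi$ is
continuous at $r=1$, monotone convergence gives $\sum c_n=1$, and hence
$g=\sum c_ng_n$. By Stirling's formula $n^{1+2\sigma}c_n$ has a positive
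limit, and $2\sigma>1$ means $\alpha>3-d$.
\end{proof}

We record three consequences. First, $g$ is continuous on
$(0,\infty)\times[0,\infty)$ and, with $c_0=c_1/(1+\beta)$,
\begin{equation}\label{gbound}
0<g(s,y)\le\max\{s,y\}^{-\beta},\qquad
g(s,y)\ge c_0y^{-\beta}\quad\text{if }s\le y .
\end{equation}

Second, put $k_n=n(n-1+\beta)$ and
$$
G_n(s,z)=k_n(sz)^{n-1}\int_{\max\{s,z\}}^\infty\tau^{-2n-\beta}\,\md\tau,
\qquad G=\sum_{n\ge1}c_nG_n .
$$
We use the same letters for the integral operators with these kernels, and
$\ip{\cdot}{\cdot}$ for the integral of a product over $(0,\infty)$. One
checks that $g_n(s,y)=\int_y^\infty G_n(s,z)\,\md z$, so that $W=GM$. By
Fubini's theorem,
\begin{equation}\label{square}
\ip S{G_nS}=k_n\int_0^\infty\tau^{-2n-\beta}
\Big(\int_0^\tau s^{n-1}S(s)\,\md s\Big)^2\md\tau
\end{equation}
whenever $S\ge0$ or $\ip{|S|}{G|S|}<\infty$. In particular the form
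defined by $G$ satisfies the Cauchy--Schwarz inequality, and
$\ip S{GS}>0$ unless $S=0$ a.e.

Third, $s^{1+\beta}\partial_sg(s,y)=\eta(s/y)$ for $s\ne y$, where
$$
\eta(\xi)=\begin{cases}
\displaystyle\sum_{n\ge2}c_n\frac{n(n-1)}{2n-1+\beta}\,\xi^{n-1+\beta},
&0\le\xi\le1,\\[3mm]
\displaystyle-\beta+\sum_{n\ge1}c_n
\frac{(n-1+\beta)(n+\beta)}{2n-1+\beta}\,\xi^{-n},&1\le\xi\le\infty .
\end{cases}
$$
The map $\eta:[0,\infty]\to[-\beta,\infty]$ is continuous. It is positive,
increasing, and convex on $(0,1)$, and it is decreasing and convex on
$(1,\infty)$. By Lemma \ref{lem1},
\begin{equation}\label{eta1}
\eta(1)=\infty\quad\text{if and only if}\quad\alpha\le3-d .
\end{equation}
For any $\nu$, Tonelli's theorem gives
\begin{equation}\label{H}
W(s_2)-W(s_1)=\int_{s_1}^{s_2}\frac{H(s)}{s^{1+\beta}}\,\md s,\qquad
H(s):=\int\eta(s/y)\,\md\nu(y).
\end{equation}
By Fatou's lemma, $H$ is lower semicontinuous. On each \emph{gap}, that
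is, each component of $(0,\infty)\setminus\supp\nu$, it is finite and
convex. If $s$ tends from inside a gap to an endpoint $p\in(0,\infty)$,
then $H(s)\to H(p)$. This follows from monotone convergence for the mass
on the same side of the gap as $p$, and from dominated convergence for the
rest. Finally, $W'(p)=p^{-1-\beta}H(p)$ at each atom $p>0$. Indeed, $H$ is
continuous if $\eta(1)<\infty$, and otherwise $H(s)\to\infty=H(p)$ as
$s\to p$.

The next lemma describes the sign of $V$.

\begin{lemma}\label{lem2}
Let $\mu$ be a profile.

i) We have $\supp\nu\subset[0,1]$ and
$\int_{(0,1]}y^{-\beta}\,\md\nu\le1/c_0$. If $M(0)>0$, then $M$ is
constant near $0$.

ii) A point $p\in\supp\nu\setminus\{0\}$ is an attracting ring if and only
if $H(p)>0$. In that case there are $0\le a<p<b\le1$ such that
$$
V<0\ \text{ on }(a,p),\qquad V>0\ \text{ on }(p,b),\qquad V(b)=0,
$$
and $V(a)=0$ if $a>0$. We call $(a,b)$ the \emph{cell} of $p$. It meets
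$\supp\nu$ only at $p$, and distinct cells are disjoint.

iii) Suppose that $s>0$ lies in no cell. If $V(s)>0$, then $M(s)=M(0)$.
If $V(s)<0$, then $M(s)=1$.
\end{lemma}

\begin{proof}
i) At a point $s\in\supp\nu\setminus\{0\}$, \eqref{gbound} gives
$$
M(0)s^{-\beta}+c_0\int_{[s,\infty)}y^{-\beta}\,\md\nu\le W(s)=1\le s^{-\beta}.
$$
All three claims follow.

ii) If $H(p)>0$, then $H>0$ near $p$, so $V$ is strictly increasing near
$p$. Since $V$ vanishes on the support, $p$ is isolated in $\supp\nu$. It
is therefore a ring, and $W'(p)>0$. The converse follows from
$W'(p)=p^{-1-\beta}H(p)$. We take for $(a,p)$ and $(p,b)$ the components
of $\{V<0\}$ and $\{V>0\}$ adjacent to $p$. Here $b\le1$ because $V<0$ on
$(1,\infty)$. Different rings give different components.

iii) Suppose that $V(s)>0$ and $M(s)>M(0)$. Then $s$ lies in a gap
$(p,p')$ with $0<p<p'\le\infty$. The limit of $V$ at $p'$ is $0$ or $-1$,
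so $H<0$ somewhere in $(s,p')$. Let $s_0$ be the last zero of $V$ in
$[p,s)$. Then $H(\xi)>0$ for some $\xi\in(s_0,s)$. By convexity,
$H\ge H(\xi)$ on $(p,\xi)$. Hence $H(p)>0$ and $s_0=p$, so $s$ lies in the
cell of $p$.

Suppose next that $V(s)<0$ and $M(s)<1$. Then $s$ lies in a gap $(p',p)$
with $0\le p'<p\le1$. If $p'=0$ and $M(0)=0$, then $H>0$ on $(0,p]$, and
the cell of $p$ contains $(0,p)$. Otherwise the limit of $V$ at $p'$ is
$0$ or $+\infty$, so $H<0$ somewhere in $(p',s)$. Let $s_0$ be the first
zero of $V$ in $(s,p]$, and choose $\xi\in(s,s_0)$ with $H(\xi)>0$. Now
convexity gives $H\ge H(\xi)$ on $(\xi,p)$, and again $s$ lies in the cell
of $p$.
\end{proof}

We now introduce the energy. For $Z\in\cZ$, let $\cM_Z$ be the set of
nondecreasing right-continuous functions $M:[0,\infty)\to Z$ that equal
$1$ on $[2,\infty)$. With $m_0=\min Z$ and $N=(M-m_0)\one_{(0,2)}$, define
$$
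E(M)=\frac12\ip N{GN}
+\int_0^2\big(m_0s^{-\beta}+(1-m_0)g(s,2)-1\big)N(s)\,\md s .
$$
This takes values in $[-2,\infty]$ and depends on $Z$ only through $m_0$.
It is the expression $\frac12\ip M{GM}-\int M$ with its divergent constant
terms removed. Note that
$$
W=GM=m_0s^{-\beta}+(1-m_0)g(s,2)+GN .
$$
Suppose that $M$ and $\tilde M$ have finite energy. Let $S=M-\tilde M$ and
$\tilde V=G\tilde M-1$. Expanding the square, we obtain
\begin{equation}\label{Ediff}
E(\tilde M)-E(M)=\frac12\ip S{GS}-\ip VS=-\frac12\ip{V+\tilde V}S ,
\end{equation}
where the integrals converge absolutely by the Cauchy--Schwarz inequality.
A profile with central mass $m_0$ has finite energy. Indeed, $GN\le1/c_0$
and $m_0N$ vanishes near $0$, by \eqref{gbound} and Lemma \ref{lem2} i).

The heart of the paper is the following lemma, which is proved in Section
\ref{sec3}.

\begin{lemma}\label{key}
Let $\mu$ be a profile with distribution function $M$. If
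$\tilde M\in\cM_{Z^+(\mu)}$, $\tilde M(0)=M(0)$, and $\tilde M\ne M$, then
$E(\tilde M)>E(M)$.
\end{lemma}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm1} i)]
Let $\mu\ne\tilde\mu$ both satisfy \eqref{sandwich}. They have the same
central mass $\min Z$. The function $\tilde M$ takes values in
$Z\subset Z^+(\mu)$, and $M$ takes values in $Z\subset Z^+(\tilde\mu)$.
Lemma \ref{key} then gives $E(\tilde M)>E(M)>E(\tilde M)$, which is
impossible.
\end{proof}

\section{Proof of the energy inequality}\label{sec3}

By \eqref{Ediff}, we have to prove that $\ip VS<\frac12\ip S{GS}$. We
first fix $n\ge1$. The kernel $G_n$ is a Green's function of the operator
$$
L_nf=k_n^{-1}\big(-(s^{2+\beta}f')'+(n-1)(n+\beta)s^\beta f\big),
$$
which satisfies $L_ns^{n-1}=L_ns^{-n-\beta}=0$ and $L_ns^{-\beta}=1$. Its
bilinear form is
$$
Q_n(f,h)=k_n^{-1}\int_0^\infty
\big(s^{2+\beta}f'h'+(n-1)(n+\beta)s^\beta fh\big)\,\md s,
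$$
and we write $Q_n(f)=Q_n(f,f)$.

\begin{lemma}\label{lem3}
Let $\psi$ be Lipschitz on $[0,\infty)$ with bounded support, and let $S$
be bounded with $\ip{|S|}{G|S|}<\infty$. Then
$$
\ip\psi S-\frac12Q_n(\psi)\le\frac12\ip S{G_nS}.
$$
\end{lemma}

\begin{proof}
Integrating by parts, we have
\begin{align*}
Q_n(\psi)&=k_n^{-1}\int_0^\infty\tau^\beta
\big(\tau\psi'-(n-1)\psi\big)^2\,\md\tau,\\
\ip\psi S&=-\int_0^\infty\tau^{-n}\big(\tau\psi'-(n-1)\psi\big)
\Big(\int_0^\tau s^{n-1}S\,\md s\Big)\md\tau .
\end{align*}
The claim follows from \eqref{square} and Young's inequality.
\end{proof}

Our test functions $\psi$ are built from solutions of $L_nT=1$. For
$0\le a<b$, let
$$
T_{a,b}(s)=s^{-\beta}-Bs^{n-1}-Cs^{-n-\beta}\quad\text{on }(a,b),
$$
where $B$ and $C$ are fixed by $T_{a,b}(a)=T_{a,b}(b)=0$ if $a>0$, and by
$C=T_{0,b}(b)=0$ if $a=0$. We extend $T_{a,b}$ by zero to $(0,\infty)$ and
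put $T_{a,a}=0$. Derivatives at $a$ and $b$ are taken from inside the
interval.

If $a>0$, the function $Bs^{n-1+\beta}+Cs^{-n}$ equals $1$ at two points.
It is thus neither strictly monotone nor everywhere nonpositive, which
forces $B,C>0$. In all cases,
\begin{equation}\label{BC}
0<B\le b^{1-n-\beta},\qquad 0\le C\le a^n ,
\end{equation}
and $B,C$ are continuous in $(a,b)$ for $0\le a<b$. Since
$s^\beta T_{a,b}$ is a strictly concave function of $\log s$, we have
$0<T_{a,b}<s^{-\beta}$ on $(a,b)$, $T_{a,b}'(b)<0$, and $T'_{a,b}(a)>0$ if
$a>0$. Moreover,
\begin{equation}\label{mono}
T_{\lambda a,\lambda b}(\lambda s)=\lambda^{-\beta}T_{a,b}(s),\qquad
T_{a',b'}\le T_{a,b}\quad\text{if }(a',b')\subset(a,b).
\end{equation}
To see the inequality, note that on $(a',b')$ the function
$s^{n+\beta}(T_{a,b}-T_{a',b'})$ is affine in $s^{2n-1+\beta}$ and has
nonnegative limits at both ends.

Given $0\le a<p<b$, define $\theta\in(0,1)$ by
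\begin{equation}\label{theta}
-\theta\,T_{a,p}'(p)=(1-\theta)\,T_{p,b}'(p).
\end{equation}
Keeping this $\theta$, for $q\in[a,b]\setminus\{0\}$ we put
\begin{equation}\label{wq}
w^q=(1-\theta)T_{q,b}-\theta T_{a,q},\qquad \psi=w^p-w^q .
\end{equation}
Thus $w^q\le0$ to the left of $q$, $w^q\ge0$ to the right of $q$, and
$w^p\in C^1(a,b)$.

\begin{lemma}\label{lem4}
i) On $(a,b)$ we have
$$
g_n(s,p)-w^p(s)=\theta s^{-\beta}+Bs^{n-1}-Cs^{-n-\beta}
$$
for some constants $B,C$ that satisfy \eqref{BC}.

ii) The function $\psi$ extends to a Lipschitz function on $[0,\infty)$,
with $(q-p)\psi\ge0$ and $|\psi|\le2\min\{p,q\}^{-\beta}$. If $q\ne p$,
then
\begin{equation}\label{model}
\frac12Q_n(\psi)<-\int_p^qw^q\,\md s .
\end{equation}
Here and below, $\int_p^q$ is an oriented integral.
\end{lemma}

\begin{proof}
\emph{Assertion i).} On each side of $p$, the left-hand side is
$\theta s^{-\beta}$ plus a solution of $L_nf=0$. It is $C^1$ at $p$, so
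the two solutions are the same. Reading off the coefficient of $s^{n-1}$
on $(p,b)$, we see that $B$ is $1-\theta$ times the corresponding constant
of $T_{p,b}$. Reading off the coefficient of $s^{-n-\beta}$ on $(a,p)$, we
see that $C$ is $\theta$ times the corresponding constant of $T_{a,p}$.

\emph{Assertion ii).} By \eqref{mono}, $w^q$ is nonincreasing in $q$,
which gives the sign of $\psi$. We have $|\psi|\le2s^{-\beta}$. On
$(a,\min\{p,q\})$, the function $\psi$ is a multiple of the nonnegative
nondecreasing function $s^{n-1}-a^{2n-1+\beta}s^{-n-\beta}$. This gives
the bound and the Lipschitz continuity, also when $a=0$.

Put $\chi_q=\one_{\{s>q\}}-\theta$, so that $L_nw^q=\chi_q$ on
$(a,b)\setminus\{q\}$. Since $w^p$ is $C^1$ and $w^q(q)=0$, integration by
parts gives
$$
Q_n(\psi,w^p)=\int_a^b\psi\chi_p\,\md s,\qquad
Q_n(\psi,w^q)=\int_a^bw^q(\chi_p-\chi_q)\,\md s=\int_p^qw^q\,\md s .
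$$
When $a=0$, the boundary terms at $0$ are $O(s)$ and disappear, both here
and in the next paragraph. Therefore
\begin{align*}
D(q)&:=-2\int_p^qw^q\,\md s-Q_n(\psi)
=\int_a^b(w^q\chi_q-w^p\chi_p)\,\md s\\
&=\theta^2\int_a^b(T_{a,q}-T_{a,p})\,\md s
+(1-\theta)^2\int_a^b(T_{q,b}-T_{p,b})\,\md s .
\end{align*}
The function $D$ is continuous on $[a,b]\setminus\{0\}$, and $D(p)=0$.

We compute $D'$ on $(a,b)$ by the usual Hadamard variation. Let
$T=T_{a,q}$ and $\dot T=\partial_qT_{a,q}$. Then $L_n\dot T=0$ on $(a,q)$
and $\dot T(q)=-T'(q)$. Also $\dot T(a)=0$ if $a>0$, while $\dot T$ is a
multiple of $s^{n-1}$ if $a=0$. By Green's identity,
$$
\int_a^q\dot T\,\md s=\int_a^q(\dot TL_nT-TL_n\dot T)\,\md s
=k_n^{-1}q^{2+\beta}T_{a,q}'(q)^2 .
$$
In the same way,
$\int_q^b\partial_qT_{q,b}\,\md s=-k_n^{-1}q^{2+\beta}T'_{q,b}(q)^2$.
Using the scaling in \eqref{mono}, we arrive at
\begin{equation}\label{Dprime}
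k_nq^\beta D'(q)=\theta^2\,T'_{a/q,1}(1)^2-(1-\theta)^2\,T'_{1,b/q}(1)^2 .
\end{equation}
As $q$ increases, the interval $(a/q,1)$ does not shrink and the interval
$(1,b/q)$ shrinks. So the right-hand side of \eqref{Dprime} is
nondecreasing, by \eqref{mono}. It is strictly increasing, because two
different solutions of $L_nT=1$ that vanish at $1$ have different slopes
there. By \eqref{theta} it vanishes at $q=p$. Hence $D(q)>0$ for $q\ne p$,
which is \eqref{model}.
\end{proof}

Now let $p$ be an attracting ring of a profile, with mass $m$ and cell
$(a,b)$. For $a\le a'<p<b'\le b$, let $\theta_n,w_n^q,\psi_n$ be given by
\eqref{theta} and \eqref{wq} for the operator $L_n$ and the interval
$(a',b')$. Set
$$
U_{a',b'}=m\sum_{n\ge1}c_nw_n^p .
$$
Since $|w_n^p|\le s^{-\beta}$, this function is continuous in $s>0$, and
for fixed $s$ it is continuous in $(a',b')$. Like $V$, it is nonpositive
on $(a,p)$ and nonnegative on $(p,b)$. We show that it can be made to
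cross $V$ at a prescribed point.

\begin{lemma}\label{lem5}
Let $q\in[a,b]\setminus\{0,p\}$. There are $a',b'$ as above, with
$q\in[a',b']$, such that $U=U_{a',b'}$ satisfies
\begin{align*}
&V\le U\ \text{ on }(p,q),\quad U\le V\ \text{ on }(q,b),
&&\text{if }q>p,\\
&V\le U\ \text{ on }(a,q),\quad U\le V\ \text{ on }(q,p),
&&\text{if }q<p.
\end{align*}
\end{lemma}

\begin{proof}
For any admissible $a',b'$, let $f=V-U_{a',b'}$. By Lemma \ref{lem4} i),
on $(a',b')$ we have
\begin{multline*}
s^{1+\beta}f'(s)=\int_{\{y\ne p\}}\eta(s/y)\,\md\nu(y)\\
+m\sum_{n\ge1}c_n\big(-\beta\theta_n+(n-1)B_ns^{n-1+\beta}
+(n+\beta)C_ns^{-n}\big),
\end{multline*}
where $0<B_n\le(b')^{1-n-\beta}$ and $0\le C_n\le(a')^n$. These bounds
make the series locally uniformly convergent. Each of its terms is convex.
The integral is convex as well, since $p$ is the only point of $\supp\nu$
in the cell. Thus $s^{1+\beta}f'$ is convex on $(a',b')$. By the mean
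value theorem, for positive $s_1<s_2<s_3<s_4$ in $[a',b']$,
\begin{equation}\label{four}
f(s_1)\ge f(s_2)\le f(s_3)\ge f(s_4)\quad\Longrightarrow\quad
f(s_1)=\dots=f(s_4).
\end{equation}

Call a point of $[a',b']$ a \emph{node} if it is a positive zero of $f$,
or if it equals $0$. In the latter case $f(0+)=+\infty$, because $V\ge-1$
and $U_{0,b'}\le mc_1w_1^p\to-\infty$ as $s\to0$. If $z_1<z_2<z_3$ are
nodes, then
\begin{equation}\label{nodes}
(s-z_1)(s-z_2)(s-z_3)f(s)\ge0\quad\text{on }[a',b']\setminus\{0\}.
\end{equation}
Indeed, if this failed at $s$, then the points $s,z_1,z_2,z_3$ in
increasing order would violate \eqref{four}. If $z_1=0$, we replace it
here by a sufficiently small positive number.

For $(a',b')=(a,b)$, the points $a,p,b$ are nodes. So \eqref{nodes} gives
$|V|\le|U_{a,b}|$ on $[a,b]\setminus\{0\}$.

Let $q>p$. Then $U_{a,q}(q)=0\le V(q)\le U_{a,b}(q)$, so there is
$b'\in[q,b]$ with $U_{a,b'}(q)=V(q)$. Take $a'=a$. Now $a,p,q$ are nodes,
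and \eqref{nodes} gives the claim on $(p,b')$. On $[b',b)$ we have
$U=0\le V$.

Let $q<p$. Then $U_{a,b}(q)\le V(q)\le0=U_{q,b}(q)$, so there is
$a'\in[a,q]$ with $U_{a',b}(q)=V(q)$. Take $b'=b$. Now $q,p,b$ are nodes,
and \eqref{nodes} gives the claim on $(a',p)$. On $(a,a']$ we have
$V\le0=U$.
\end{proof}

We can now put the cells together.

\begin{proof}[Proof of Lemma \ref{key}]
We may assume that $E(\tilde M)<\infty$. Put $S=M-\tilde M$. By Lemma
\ref{lem2} iii) and $M(0)\le\tilde M\le1$,
\begin{equation}\label{outside}
VS\le0\quad\text{outside the cells.}
\end{equation}

Consider an attracting ring $p$ with mass $m$ and cell $(a,b)$. The number
$q_0=\min\{s:\tilde M(s)\ge M(p)\}$ is positive, because
$\tilde M(0)=M(0)<M(p)$. As $\tilde M$ takes no value in $J_p$, we have
$\tilde M\le M(p-)$ on $[0,q_0)$. Let $q>0$ be the point of $[a,b]$
nearest to $q_0$. Since $M=M(p-)+m\one_{\{s\ge p\}}$ on the cell,
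\begin{equation}\label{signS}
S-m\big(\one_{\{s\ge p\}}-\one_{\{s\ge q\}}\big)\quad
\text{is $\ge0$ on $(a,q)$ and $\le0$ on $(q,b)$.}
\end{equation}

Suppose that $q\ne p$. Take $a',b'$, and $U$ from Lemma \ref{lem5}, and
put
$$
\Psi=m\sum_{n\ge1}c_n\psi_n=U-m\sum_{n\ge1}c_nw_n^q .
$$
If $q>p$, then $\Psi\ge0\ge V$ on $(a,p)$, $\Psi\ge U\ge V$ on $(p,q)$,
and $\Psi\le U\le V$ on $(q,b)$. If $q<p$, then $\Psi\ge U\ge V$ on
$(a,q)$, $\Psi\le U\le V$ on $(q,p)$, and $\Psi\le0\le V$ on $(p,b)$. In
both cases $\Psi-V$ has the sign pattern in \eqref{signS}. Hence
\begin{align*}
\int_a^b(\Psi-V)S\,\md s&\ge m\int_p^q(\Psi-V)\,\md s\\
&\ge m\int_p^q(\Psi-U)\,\md s=-m^2\sum_{n\ge1}c_n\int_p^qw_n^q\,\md s .
\end{align*}
By \eqref{model}, there is $\epsilon_p>0$ such that
\begin{equation}\label{cell}
\int_a^bVS\,\md s+\epsilon_p\le
\sum_{n\ge1}c_n\Big(\ip{m\psi_n}S-\frac12Q_n(m\psi_n)\Big).
\end{equation}
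The series converge absolutely by the bounds in Lemma \ref{lem4} ii). If
$q=p$, then $VS\le0$ on the cell by \eqref{signS}, and \eqref{cell} holds
with $\psi_n=0$ and $\epsilon_p=0$.

We add \eqref{cell} over finitely many cells. For each $n$, the test
functions vanish outside disjoint intervals, so $Q_n$ is additive on them.
By Lemma \ref{lem3}, applied to their sum, the total of the right-hand
sides is at most $\frac12\ip S{GS}$. Since $VS$ is integrable, we may
exhaust the cells and use \eqref{outside} to get
$$
\ip VS+\sum_p\epsilon_p\le\frac12\ip S{GS}.
$$
If some $\epsilon_p$ is positive, then $\ip VS<\frac12\ip S{GS}$.
Otherwise $VS\le0$ everywhere, and the same strict inequality holds
because $\ip S{GS}>0$. In view of \eqref{Ediff}, this proves the lemma.
\end{proof}

\section{Existence of similarity solutions}\label{sec4}

In this section we finish the proof of Theorem \ref{thm1}. The argument
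also shows that the distribution function of $\mu_Z$ is the unique
minimizer of $E$ in $\cM_Z$.

\begin{proof}[Proof of existence in Theorem \ref{thm1} i)]
Let $m_0=\min Z$. The function $m_0+(1-m_0)\one_{[2,\infty)}$ lies in
$\cM_Z$ and has energy $0$. As $Z$ is closed, Helly's theorem shows that
$\cM_Z$ is sequentially compact for a.e.\ convergence. By Fatou's lemma,
$E$ has a minimizer $M$ in $\cM_Z$. Each competitor $\tilde M$ below is
either at most $M$, or differs from $M$ only on a compact subset of
$(0,\infty)$. It therefore has finite energy, and \eqref{Ediff} applies.

\emph{Step 1: $M(0)=m_0$.} Suppose that $M(0)>m_0$. Then
$W\ge M(0)s^{-\beta}>2$ on some interval $(0,\delta)$ with $\delta<1$. Let
$\tilde M=m_0$ on $[0,\delta)$ and $\tilde M=M$ elsewhere. We have
$0\le S\le M$, and so $GS\le W$. This gives
$$
E(\tilde M)-E(M)\le\int_0^\delta(1-W/2)S\,\md s<0,
$$
a contradiction.

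\emph{Step 2: $M$ defines a profile.} Suppose that $V(p)\ne0$ at some
$p\in\supp\nu\setminus\{0\}$. Let $I=[p-\delta,p+\delta)$ with $\delta$
small, and let $\tilde M=M$ outside $I$. If $V(p)>0$, then $p<1$, and we
set $\tilde M=M(p-\delta)$ on $I$. If $V(p)<0$, we set
$\tilde M=M(p+\delta)$ on $I$. In both cases $\tilde M\in\cM_Z$,
$\int|S|>0$, and $\ip VS\ge\frac12|V(p)|\int|S|$. On the other hand, as
$\delta\to0$,
\begin{equation}\label{small}
\ip S{GS}\le\sup_{s\in I}\big(g(s,p-\delta)-g(s,p+\delta)\big)\int|S|
=o(1)\int|S| .
\end{equation}
This contradicts minimality. Thus $M$ defines a profile $\mu$. Since $M$
takes values in the closed set $Z$, we have $Z^-(\mu)\subset Z$.

\emph{Step 3: $Z\subset Z^+(\mu)$.} Otherwise, by Step 1, there are an
attracting ring $p$ and a point $z\in Z\cap J_p$. Put $m'=z-M(p-)$ and
$m''=M(p)-z$. For small $\delta$, we split the ring into a mass $m'$ at
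$p'=p-m''\delta$ and a mass $m''$ at $p''=p+m'\delta$. That is, we set
$\tilde M=z$ on $[p',p'')$ and $\tilde M=M$ elsewhere. Then
$\tilde M\in\cM_Z$, and
$$
S=-m'\one_{[p',p)}+m''\one_{[p,p'')},\qquad \int S=0 .
$$
The point $p$ is isolated in $\supp\nu$, and $\eta$ is continuous with
values in $[-\beta,\infty]$. Hence the functions \eqref{H} associated with
$M$ and $\tilde M$ both tend to $H(p)\in(0,\infty]$, uniformly on
$[p',p'']$, as $\delta\to0$. For small $\delta$, it follows that
$V+\tilde V$ is strictly increasing on $[p',p'']$. Then
$\ip{V+\tilde V}S>0$, and \eqref{Ediff} contradicts minimality once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} ii)]
If $\alpha\le3-d$, then $H=\infty$ at every ring by \eqref{eta1}. So
$Z^-(\mu)=Z^+(\mu)$ for every profile, and \eqref{sandwich} reads
$Z^-(\mu_Z)=Z$.

Let $\alpha>3-d$. For the one-ring profile \eqref{onering} with $m_0<1$,
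we have
\begin{equation}\label{Hone}
H(p)=(1-m_0)\eta(1)-\beta m_0 ,
\end{equation}
which is negative for $m_0$ close to $1$. Whenever $H(p)\le0$, this
profile has $Z^-=\{m_0,1\}$ and $Z^+=[m_0,1]$. By part i), it then equals
$\mu_Z$ for every $Z$ with $\min Z=m_0$, so it is the only profile with
central mass $m_0$. In particular, $[m_0,1]$ is not of the form
$Z^-(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} iii)]
Let $Z_k\to Z$, and use the index $k$ for the objects attached to
$\mu_{Z_k}$. The measures $\nu_k$ are supported in $[0,1]$. It suffices to
assume that $\nu_k\to\nu$ weakly and to show that the limit is a profile
$\mu$ satisfying \eqref{sandwich}.

Since $g$ is continuous, $W_k\to W$ locally uniformly on $(0,\infty)$.
Each point of $\supp\nu$ is a limit of points of $\supp\nu_k$, so $\mu$ is
a profile. We have $M_k\to M$ at the continuity points of $M$, and hence
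$Z^-(\mu)\subset Z$. Lemma \ref{lem2} i) gives
$M_k(s)\le\min Z_k+s^\beta/c_0$, so that $M(0)=\min Z$.

Let $p$ be an attracting ring of $\mu$. Choose $\Lambda<\infty$ such that
$\int\min\{\eta(p/y),\Lambda\}\,\md\nu(y)>0$. The truncated kernel is
continuous. So there is $\delta>0$ such that $I=[p-\delta,p+\delta]$ lies
in the cell of $p$, and $H_k>0$ on $I$ for all large $k$. Then $V_k$ is
strictly increasing on $I$. For large $k$ it follows that $\supp\nu_k$
meets $I$ in exactly one point, which is an attracting ring. Thus $Z_k$
does not meet $(M_k(p-\delta),M_k(p+\delta))$. Letting $k\to\infty$, we
find that $Z\cap J_p=\emptyset$. Hence $Z\subset Z^+(\mu)$.

The last assertion holds because finite sets are dense in $\cZ$.
\end{proof}

\section{Multi delta-ring solutions with prescribed masses}\label{sec5}

We now turn to profiles of the form
\begin{equation}\label{multi}
\nu=m_0\delta_0+\sum_{j=1}^\ell m_j\delta_{p_j},\qquad 0<p_1<\dots<p_\ell,
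\end{equation}
where the masses $m_0\ge0$ and $m_1,\dots,m_\ell>0$ are given and have sum
$1$. The radii of the rings are the numbers $\sqrt{p_j}$.

\begin{theorem}[Multi delta-ring similarity solutions]\label{thm2}
Let $d\ge1$ and $2-d<\alpha<\min\{2,4-d\}$.

i) For any given masses there is at most one profile of the form
\eqref{multi}. If $\alpha\le3-d$, there is exactly one.

ii) Let $\alpha>3-d$, and put
$$
m_*=\frac{\kappa}{1+\kappa},\qquad
\kappa=(1-\sigma)\frac{\Gamma(d/2)\,\Gamma(2\sigma-1)}
{\Gamma(\sigma)\,\Gamma(d/2+\sigma)} .
$$
If $m_*\le m_0<1$, then the one-ring profile \eqref{onering} is the only
profile with central mass $m_0$. If $0\le m_0<m_*$, then a profile
\eqref{multi} with $\ell=2$ exists for all $m_1,m_2>0$ with
$m_1+m_2=1-m_0$.
\end{theorem}

\begin{proof}
A profile has the form \eqref{multi} if and only if
$$
Z^-(\mu)=\{m_0,\ m_0+m_1,\ \dots,\ m_0+\dots+m_\ell\}.
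$$
So i) follows from Theorem \ref{thm1}.

For ii), Lemma \ref{lem1} gives
$g(\xi,1)=\frac{2\sigma}dF(\beta,1-\sigma;\frac d2+1;\xi)$ for $\xi<1$. We
differentiate, let $\xi\uparrow1$, and apply Gauss's summation formula to
get
$$
\eta(1)=\frac{2\sigma}d\cdot\frac{\beta(1-\sigma)}{d/2+1}\cdot
\frac{\Gamma(d/2+2)\,\Gamma(2\sigma-1)}{\Gamma(\sigma+1)\,\Gamma(d/2+\sigma)}
=\beta\kappa .
$$
By \eqref{Hone}, the ring in \eqref{onering} is attracting if and only if
$m_0<m_*$. The claim for $m_0\ge m_*$ was therefore obtained in the proof
of Theorem \ref{thm1} ii). For $m_0<m_*$, take $Z=\{m_0,m_0+m_1,1\}$. Then
$Z^-(\mu_Z)$ is either $Z$ or $\{m_0,1\}$. In the second case $\mu_Z$ is
the one-ring profile, and $Z^+(\mu_Z)=\{m_0,1\}$ does not contain $Z$.
Hence $Z^-(\mu_Z)=Z$.
\end{proof}

The threshold $m_*$ tends to $1$ as $\alpha\downarrow3-d$ and to $0$ as
$\alpha\uparrow4-d$. For $d=3$ and $0<\alpha<1$, the duplication formula
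gives $\kappa=2^{\alpha-1}(1-\alpha)/(\alpha(2+\alpha))$.

It was asked in \cite{D2} whether multi delta-ring solutions describe the
asymptotic behavior of other collapsing solutions. Among solutions made of
rings with the same masses, they do not.

\begin{corollary}
Consider a solution of \eqref{Agg} on $[0,T_0)$ which consists of a
central mass $m_0$ and of rings with masses $m_j$ and radii
$0<\rho_1(t)<\dots<\rho_\ell(t)$, moving with the velocity \eqref{W}. Let
$R(t)=((2-\alpha)(T_0-t))^{1/(2-\alpha)}$. If the ratios $\rho_j/R$
converge as $t\to T_0$ to the radii of a profile \eqref{multi}, then they
are constant in $t$.
\end{corollary}

\begin{proof}
Let $p_j=\rho_j^2/R^2$, and let $V$ and $E$ be computed from
\eqref{multi}. By homogeneity, $p_j'=-2R^{\alpha-2}p_jV(p_j)$. Let
$(t_0,T_0)$ be the maximal subinterval of $(0,T_0)$ ending at $T_0$ on
which $p_\ell<2$. There \eqref{Ediff} and \eqref{small} give
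$\partial E/\partial p_j=-m_jV(p_j)$, so $E$ is nondecreasing in $t$. Its
limit is the energy of the profile. By Lemma \ref{key}, the rescaled
solution equals the profile on $(t_0,T_0)$. In particular $p_\ell\le1$
there, and so $t_0=0$.
\end{proof}

\section{Examples}\label{sec6}

We close with three applications of Theorem \ref{thm1}.

\begin{example}
For suitable $c,\rho>0$, the density $c(\rho^2-|x|^2)^{-\sigma}$ on the
ball $\{|x|<\rho\}$ is a profile; see \cite{CH} or
\cite[Theorem 2]{FM}. It has $Z^-=[0,1]$. Hence it is the only profile
without rings and without central mass. By Theorem \ref{thm1} iii), it is
the weak limit of $\mu_{Z_\ell}$ for $Z_\ell=\{0,1/\ell,\dots,1\}$. When
$\alpha\le3-d$, these are the solutions with $\ell$ rings of equal mass.
\end{example}

\begin{example}
Let $\alpha\le3-d$, for instance $d=2$ and $K(x)=|x|$. Let $Z$ be the
middle-third Cantor set. Then $\mu_Z$ is a sum of infinitely many rings,
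with $2^{k-1}$ rings of mass $3^{-k}$ for each $k\ge1$. Between any two
rings there is a third. Yet by Lemma \ref{lem2} ii), each ring is at a
positive distance from the rest of the support.
\end{example}

\begin{example}
Let $3-d<\alpha<4-d$ and $d\ge2$. We show that existence with prescribed
masses can fail even without a central mass. On $[1,\infty)$, the function
$g(\xi,1)$ first increases and then decreases to $0$. So there is a unique
$\xi_1>1$ with $g(\xi_1,1)=g(1,1)$, and $\eta(\xi_1)<0$. Take the profile
with masses $1-\delta$ and $\delta$ at $p_1<p_2$ given by Theorem
\ref{thm2} ii). From $W(p_1)=W(p_2)$ and $g(p_1,p_2)<g(p_2,p_2)$ we get
$g(p_2,p_1)<g(p_1,p_1)$, that is, $p_2/p_1>\xi_1$. Hence, for small
$\delta$,
$$
H(p_2)\le(1-\delta)\eta(\xi_1)+\delta\eta(1)<0 .
$$
The outer ring is then not attracting, and
$Z^+\supset\{0\}\cup[1-\delta,1]$. By Theorem \ref{thm1} i), there is no
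profile \eqref{multi} with $m_0=0$, $m_1=1-\delta$, and $\ell\ge3$.
\end{example}

\end{document}
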